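\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Hh}{\mathrm H}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\At}{\tilde A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\seg}{\circledast}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Existence of bigraded models with Serre duality}
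\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the real homotopy type of every closed oriented manifold
of even dimension is represented by a bigraded bidifferential algebra
with conjugation that satisfies Serre duality. This answers Stelzig's
refinement of a question of Sullivan, with no assumption on the
fundamental group. For an almost complex manifold of dimension at least
six, the model can be chosen so that the Chern classes have type $(p,p)$
and the Hirzebruch--Riemann--Roch formulas hold. These structures
therefore give no obstruction to integrability. The proof bigrades the
lower half of an ordinary model and completes it by its dual.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Introduction}

The forms on a complex manifold carry a bigrading, two differentials and
a conjugation. Sullivan asked which rational homotopy types have, over
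$\R$, a model with this structure \cite[Question~3.16]{Stelzig}. The
question belongs to his search for homotopical obstructions to the
integrability of almost complex structures; see \cite{Hu} for a recent
discussion. Stelzig observed that noncompact complex manifolds give a
positive answer, but that the resulting models fail Serre duality. He
therefore posed the following refinement
\cite[after Question~3.16]{Stelzig}.

\begin{quote}
Which homotopy types of compact almost complex manifolds have such a
model that is cohomologically connected, has finite-dimensional
cohomology in the first quadrant, and satisfies Serre duality?
\end{quote}

A homotopy type without such a model would contain no compact complex
manifold. We show that all of them have one.

A \emph{bicomplex} is a bigraded complex vector space $V$ with
anticommuting differentials $\del,\db$ of bidegrees $(1,0),(0,1)$. We
write $\Hh(V)$, $\Hh_\del(V)$ and $\Hh_{\db}(V)$ for the cohomologies of
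$d=\del+\db$, $\del$ and $\db$. A bicomplex is \emph{real} if it carries
an antilinear involution $\sigma$ with $\sigma V^{p,q}=V^{q,p}$ and
$\sigma\del=\db\sigma$. A \emph{real CBBA} is a real bicomplex $B$ with
a unital bigraded product, graded commutative for the total degree, for
which $\del,\db$ are derivations and $\sigma$ is multiplicative. The
fixed points of $\sigma$ form a commutative differential graded algebra
(CDGA) $B_\R$ over~$\R$. A \emph{trace} of dimension $n$ is a linear map
$\tr\colon B\to\C$ that is supported in bidegree $(n,n)$, vanishes on
$\im\del+\im\db$, and satisfies $\tr(\sigma b)=\overline{\tr(b)}$.

We call a real CBBA with a trace a \emph{Serre algebra} of dimension $n$
if
\begin{enumerate}
\item $B^{0,0}=\C$, and $B^{p,q}=0$ unless $0\le p,q\le n$;
\item the pairing $\tr(bb')$ is nondegenerate on $B$;
\item $\Hh_{\db}(B)$ is finite-dimensional and the induced pairings
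$\Hh^{p,q}_{\db}(B)\otimes\Hh^{n-p,n-q}_{\db}(B)\to\C$ are perfect.
\end{enumerate}
These conditions are stronger than those in the question; see also
Remark~\ref{Rem:BottChern}. We put
\[
 h^{p,q}\coloneqq\dim\Hh^{p,q}_{\db}(B),\qquad
 \chi_p(B)\coloneqq\sum_q(-1)^qh^{p,q}.
\]
A \emph{Serre model} of a closed connected oriented $2n$-manifold $M$ is
a Serre algebra $B$ of dimension $n$ together with a zig-zag of CDGA
quasi-isomorphisms between $B_\R$ and $\Omega(M)$ that identifies $\tr$
with $\int_M$ on cohomology. For a surface, the cohomology ring with a
Hodge decomposition is a Serre model, so we assume $n\ge2$.

\begin{theorem}\label{Thm:Main}
Let $M$ be a closed connected oriented smooth manifold of dimension
$2n\ge4$.
\begin{enumerate}
\item[(a)] There is a Serre model of $M$ whose Fr\"olicher spectral
sequence degenerates at the first page.
\item[(b)] Suppose that $n\ge3$, and let $t_0,\dots,t_n$ be integers with
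\begin{equation}\label{Eq:Numbers}
 t_p=(-1)^nt_{n-p},\qquad \sum_p(-1)^pt_p=\chi(M).
\end{equation}
There is a Serre model $B$ of $M$ with $\chi_p(B)=t_p$ for all $p$ and
$h^{n,0}=h^{0,n}=0$, in which every class in $\Hh^{2p}(M;\R)$ is
represented by a closed real element of bidegree $(p,p)$.
\end{enumerate}
If $b_1(M)=0$, then the models in \textup{(a)} and \textup{(b)} can be
chosen finite-dimensional.
\end{theorem}

\begin{corollary}\label{Cor:AlmostComplex}
Let $M$ be a closed connected almost complex manifold of dimension
$2n\ge6$, with complex tangent bundle $T$. Then $M$ has a Serre model
$B$ in which each Chern class $c_p(T)$ has a closed real representative
of bidegree $(p,p)$ and
\[
 \chi_p(B)=\int_M\operatorname{ch}(\Lambda^pT^*)\operatorname{td}(T)
 \qquad(0\le p\le n).
\]
\end{corollary}

\begin{proof}
The numbers on the right are integers, being indices of twisted
$\mathrm{Spin}^c$ Dirac operators. They satisfy \eqref{Eq:Numbers} by
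the formal identities for the generalized Todd genus \cite{Hirzebruch}.
Apply Theorem~\ref{Thm:Main}(b).
\end{proof}

The known restrictions on homotopy types use more than Serre duality.
The $\del\db$-lemma forces formality \cite{DGMS}. Stelzig and Wilson
\cite{SW} obtain obstructions after restricting the shape of the
bicomplex of forms, and Cirici \cite{Cirici} uses the special properties
of complex surfaces. We know of no earlier general existence result with
duality. Chern classes of type $(p,p)$ are among the data in the
realization problem for compact complex manifolds formulated in
\cite{Survey}. Corollary~\ref{Cor:AlmostComplex} shows that adding them,
together with the Riemann--Roch formulas, still yields no obstruction.
Our results concern algebraic models only, and we do not construct
complex structures.

The proof starts from a connected CDGA $A$ modelling $M$. We bigrade $A$
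by tensoring its degree $k$ part with the weight $k$ part of a fixed
coefficient algebra. For (a), this replaces each vector by a zigzag and
is close to the inflation functor of Magalh\~aes and Sopena-Gilboy
\cite{MS}. The resulting CBBA has a trace but no duality. We keep its
part below the middle degree and replace the upper part by the dual of
the lower part.

The replacement is carried out by Proposition~\ref{Prop:Completion}. We
adjoin dual generators, extend the trace to them, and divide by the
radical of the pairing. For CDGAs and acyclic generators, this is the
method of Lambrechts and Stanley \cite{LS}, which we use in the form
given by H\'ajek \cite[Section~2]{Hajek}; see also \cite{FKLS} for
quotients by the radical and \cite{MSZ} for extensions by a dual module.
Our generators are not acyclic. They change the Dolbeault cohomology,
and the point is that the quotient nevertheless has the total cohomology
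of $A$. This requires a suitable self-dual bicomplex in the middle
degree, which is supplied by Lemma~\ref{Lem:Middle}.

Section~\ref{Sec:Examples} shows that the two parts of the theorem
cannot be merged. Degeneration is in general incompatible with the
Riemann--Roch formulas (Example~\ref{Ex:RR}) and with representatives of
type $(p,p)$ (Example~\ref{Ex:Massey}). Example~\ref{Ex:Torus} gives a
Serre model that does not come from a complex manifold.

\section{Self-dual completion}\label{Sec:Completion}

Fix $n\ge2$ and call $\{0,\dots,n\}^2$ the \emph{box}. A bicomplex is
\emph{inner} if it is concentrated in the box and vanishes in bidegrees
$(0,0)$ and $(n,n)$. A \emph{pairing} of bicomplexes $V,V'$ is a linear
map $V\otimes V'\to\C$ that is supported in bidegree $(n,n)$ and
vanishes on $\im\del+\im\db$. Symmetry of a pairing is meant in the
graded sense. Maps and pairings are \emph{real} if they commute with the
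conjugations.

The \emph{dual} of $V$ is given by
\[
 (V^\vee)^{p,q}\coloneqq\operatorname{Hom}_\C(V^{n-p,n-q},\C),\qquad
 \del\varphi\coloneqq-(-1)^{|\varphi|}\varphi\circ\del,
\]
and likewise for $\db$. It is real if $V$ is, with
$(\sigma\varphi)(v)=\overline{\varphi(\sigma v)}$. For
finite-dimensional $V$, the bicomplex $\hyp(V)\coloneqq V^\vee\oplus V$
carries a perfect symmetric pairing for which both summands are
isotropic and $\la\varphi,v\ra=\varphi(v)$. Ideals in a real CBBA are
understood to be bigraded and stable under $\del$, $\db$ and~$\sigma$.

\begin{proposition}\label{Prop:Completion}
Let $C$ be a real CBBA in non-negative bidegrees with $C^{0,0}=\C$ and
with a trace of dimension $n$. Let $C^+$ be its part of positive degree,
let $J\subset C^+$ be an ideal, and put $X\coloneqq C/J$. Suppose that
\begin{enumerate}
\item[(i)] $X$ is concentrated in the box, $X^{n,n}=0$, and
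$\Hh_{\db}(X)$ is finite-dimensional;
\item[(ii)] there are a finite-dimensional inner real bicomplex $N$ with
a perfect real symmetric pairing and a real morphism of bicomplexes
$\pi\colon C\to N$ such that
\begin{equation}\label{Eq:Pi}
 \pi(C^+J)=0,\qquad \la\pi j,\pi j'\ra=\tr(jj')\quad(j,j'\in J).
\end{equation}
\end{enumerate}
Then there are a Serre algebra $B$, a trace-preserving morphism of real
CBBAs $C\to B$, and an exact sequence of bicomplexes
\begin{equation}\label{Eq:Sequence}
 0\longrightarrow N\oplus X^\vee\longrightarrow B
 \longrightarrow X\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
We regard elements of $X^\vee$ as functionals on $C$ that vanish on $J$.
One of them is the augmentation $\eta\colon C\to C^{0,0}=\C$. Form the
real CBBA
\[
 P\coloneqq\Lambda(N\oplus X^\vee)\otimes C,
\]
where $\Lambda$ denotes the free graded commutative algebra. As a
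bicomplex, $P$ is the direct sum of the
$\Lambda^aN\otimes\Lambda^bX^\vee\otimes C$. Extend the trace of $C$ by
\begin{equation}\label{Eq:Trace}
 \tr(mc)\coloneqq\la m,\pi c\ra,\qquad
 \tr(\varphi c)\coloneqq\varphi(c),\qquad
 \tr(mm'c)\coloneqq\la m,m'\ra\,\eta(c)
\end{equation}
for $m,m'\in N$, $\varphi\in X^\vee$, $c\in C$, and by zero on all other
summands. Each formula is built from real pairings and real morphisms of
bicomplexes, so this is a trace on $P$. Its radical
$\{z\mid\tr(zP)=0\}$ is an ideal. Let $B$ be the quotient. It is a real
CBBA with a trace whose pairing is nondegenerate, and $C\to B$ preserves
the trace.

We first show that the ideal generated by $N$, $X^\vee$ and $J$ has the
same image in $B$ as $N\oplus X^\vee$. Write $\equiv$ for congruence
modulo the radical. For $c\in C^+$ we have
\[
 mc\equiv\la m,\pi(c\,\cdot\,)\ra,\qquad
 \varphi c\equiv\varphi(c\,\cdot\,),\qquad
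 mm'\equiv\la m,m'\ra\,\eta,\qquad mm'c\equiv0.
\]
The right-hand sides belong to $X^\vee$, the first one by
\eqref{Eq:Pi}. In each case the two sides pair equally with $C$, and
both pair to zero with every monomial containing a factor from $N$ or
$X^\vee$. The summands of $P$ on which we set the trace to zero form an
ideal, so they lie in the radical.

For $j\in J$ put
\[
 \varphi_j(c)\coloneqq\tr(jc)-\la\pi j,\pi c\ra .
\]
By \eqref{Eq:Pi}, $\varphi_j\in X^\vee$. We claim that
$j\equiv\pi j+\varphi_j$. The two sides pair equally with $C$ by
definition. Since $\pi(cj)=\eta(c)\pi j$ for all $c\in C$, we have
\[
 \tr(mcj)=\eta(c)\la m,\pi j\ra=\tr\bigl(mc(\pi j+\varphi_j)\bigr).
\]
Both sides pair to zero with $\varphi c$ and with $mm'c$, because
$\varphi$ and $\eta$ vanish on $J$. This proves the claim.

Let $q\colon P\to X$ be the CBBA morphism that kills $N$, $X^\vee$ and
$J$. By \eqref{Eq:Trace},
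\begin{equation}\label{Eq:Detect}
 \tr(\varphi z)=\varphi(qz)\qquad(\varphi\in X^\vee,\ z\in P).
\end{equation}
Hence $q$ kills the radical and induces a surjection $B\to X$. By the
preceding paragraphs, its kernel is the image of $N\oplus X^\vee$. If
$m+\varphi$ lies in the radical, then pairing with $N$ gives $m=0$, and
pairing with $C$ gives $\varphi=0$. This proves \eqref{Eq:Sequence}. It
follows that $B$ is concentrated in the box, that $B^{0,0}=\C$, and that
$\Hh_{\db}(B)$ is finite-dimensional.

It remains to prove duality on cohomology. Filter $B$ by
$X^\vee\subset N\oplus X^\vee\subset B$, and filter $B^\vee$ by the
annihilators of these subspaces. By \eqref{Eq:Detect}, the morphism
$B\to B^\vee$, $b\mapsto\tr(b\,\cdot\,)$, respects the filtrations. On
the graded pieces it induces the identity of $X^\vee$, the isomorphism
$N\to N^\vee$, and the canonical map $X\to X^{\vee\vee}$. The last map
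is an isomorphism on $\Hh_{\db}$ because $\Hh_{\db}(X)$ is
finite-dimensional. The five lemma finishes the proof.
\end{proof}

To construct $N$ we need two diagram chases.

\begin{lemma}\label{Lem:Chase}
Let $V$ be a finite-dimensional bicomplex and let $k=p+q$.
\begin{enumerate}
\item[(a)] If $\Hh_{\db}(V)$ and $\Hh_\del(V)$ vanish in total degree
$k+1$, then every $z\in V^{p,q}$ with $\del\db z=0$ is the
$(p,q)$-component of a $d$-cocycle.
\item[(b)] Suppose that $\Hh_{\db}^{i,j}(V)=0$ for $i>p$ and
$\Hh_\del^{i,j}(V)=0$ for $j>q$. Then a $d$-cocycle of degree $k$ whose
$(p,q)$-component lies in $\im\del+\im\db$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $z_0=z$. If $z_i\in V^{p+i,q-i}$ satisfies $\db\del z_i=0$,
choose $z_{i+1}\in V^{p+i+1,q-i-1}$ with $\db z_{i+1}=-\del z_i$. Then
$\db\del z_{i+1}=\del^2z_i=0$, so we can continue. Choose
$z_{-1},z_{-2},\dots$ symmetrically. The sum $\sum_iz_i$ is finite and
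closed.

(b) After subtracting a boundary, we may assume that the
$(p,q)$-component is zero. The cocycle is then $z'+z''$, where $z'$ lies
in the columns $i>p$ and $z''$ lies in the rows $j>q$. Since $dz'$ lies
in the rows $j\le q$ and $dz''$ in the rows $j>q$, both $z'$ and $z''$
are closed. The subcomplex formed by the columns $i>p$ is acyclic,
because each column is. Hence $z'$ is exact, and likewise $z''$.
\end{proof}

A \emph{square} is a bicomplex with a basis $z,\del z,\db z,\del\db z$.
Its cohomologies $\Hh$, $\Hh_\del$, $\Hh_{\db}$ vanish, and its dual is
a square. Squares are injective objects among bicomplexes, because they
are free modules over the self-injective exterior algebra on $\del,\db$.

\begin{lemma}\label{Lem:Middle}
Let $Y$ and $N_0$ be finite-dimensional inner real bicomplexes with real
symmetric pairings, and let $\rho\colon Y\to N_0$ be a real morphism.
Suppose that
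\begin{enumerate}
\item[(i)] $\Hh_{\db}(Y)$ is concentrated in total degree $n$;
\item[(ii)] $\ker\del\cap\ker\db\subset Y$ vanishes in the bidegrees
$(p,0)$, $(0,q)$ and $(1,1)$;
\item[(iii)] $\la\rho y,\rho y'\ra=\la y,y'\ra$ for all $d$-cocycles
$y,y'\in Y$.
\end{enumerate}
Then there are an inner real bicomplex $U$ that is a finite sum of
squares and a real morphism $\iota\colon Y\to N_0\oplus\hyp(U)$ that
preserves the pairings.
\end{lemma}

\begin{proof}
Identify $\ker\del\cap\ker\db$ with the subspace $\im\del\db$ of a
finite sum of squares $U_0$. By (ii) and because $Y$ is inner, $U_0$ is
inner. Since $U_0$ is injective, the identification extends to a
morphism $Y\to U_0$. This morphism is injective, as every nonzero
sub-bicomplex of $Y$ meets $\ker\del\cap\ker\db$. Adding the conjugate
copy of $U_0$ gives an inner real sum of squares $U$ and a real
embedding $\alpha\colon Y\to U$.

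Consider the real symmetric pairing
\[
 b(y,y')\coloneqq\la y,y'\ra-\la\rho y,\rho y'\ra .
\]
By (iii) and the K\"unneth formula, $b$ vanishes on the $d$-cocycles of
$Y\otimes Y$. By (i), conjugation and the K\"unneth formula, both
$\Hh_{\db}(Y\otimes Y)$ and $\Hh_\del(Y\otimes Y)$ are concentrated in
total degree $2n$. Lemma~\ref{Lem:Chase}(a) shows that $b$ vanishes on
the kernel of $\del\db$ in $(Y\otimes Y)^{n,n}$. Thus
$b=\psi\circ\del\db$ for a functional $\psi$ on
$(Y\otimes Y)^{n+1,n+1}$.

Extend $\psi$ linearly along $1\otimes\alpha$ to
$(Y\otimes U)^{n+1,n+1}$. Then $\psi\circ\del\db$ is a pairing of $Y$
and $U$ that extends $b$. Averaging it with its conjugate, we obtain a
real pairing $\tilde b$ that extends $b$. Define
\[
 \beta\colon Y\to U^\vee,\quad
 \beta(y)\coloneqq\tfrac12\tilde b(y,\,\cdot\,),
 \qquad\qquad \iota\coloneqq\rho+\beta+\alpha .
\]
Then $\la\beta y,\alpha y'\ra=\frac12b(y,y')$, and by symmetry also
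$\la\alpha y,\beta y'\ra=\frac12b(y,y')$. Therefore
$\la\iota y,\iota y'\ra=\la\rho y,\rho y'\ra+b(y,y')=\la y,y'\ra$.
\end{proof}

\begin{remark}[Bott--Chern and Aeppli cohomology]\label{Rem:BottChern}
A bounded bicomplex is a direct sum of squares and zigzags, and a
morphism of bounded bicomplexes that is an isomorphism on $\Hh_\del$ and
$\Hh_{\db}$ is an isomorphism on Bott--Chern and Aeppli cohomology
\cite{Structure}. Every zigzag contributes to $\Hh_\del$ or $\Hh_{\db}$,
so a Serre algebra $B$ has only finitely many zigzag summands. Its
Bott--Chern and Aeppli cohomologies are therefore finite-dimensional,
and the morphism $B\to B^\vee$ makes them dual to each other, as for a
compact complex manifold.
\end{remark}

\section{Proof of existence}\label{Sec:Existence}

We prove both parts of Theorem~\ref{Thm:Main} together and refer to them
as cases (a) and~(b).

\subsection*{The ordinary model}

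We use a real CDGA $A$ with $A^0=\R$ that is quasi-isomorphic to
$\Omega(M)$, a functional $\varepsilon$ on $A$ that is supported in
degree $2n$, kills boundaries and represents $\int_M$, and a
decomposition
\begin{equation}\label{Eq:Hodge}
 A^n=\HH\oplus dA^{n-1}\oplus K,\qquad
 \varepsilon\bigl(K\cdot(\HH\oplus K)\bigr)=0,
\end{equation}
in which $\HH\oplus dA^{n-1}$ is the space of cocycles.

For arbitrary $M$, choose a Riemannian metric and take
\[
 A^0=\R,\qquad A^1=\Omega^1(M)\cap\ker d^*,\qquad
 A^k=\Omega^k(M)\quad(k\ge2).
\]
The inclusion $A\subset\Omega(M)$ is a quasi-isomorphism by Hodge
theory. Let $\HH$ and $K$ consist of the harmonic and the coexact
$n$-forms. Every element of $K$ has the form $*d\zeta$, and
$\int_Ma\wedge*d\zeta=0$ for coclosed $a$. This gives \eqref{Eq:Hodge}.

If $b_1(M)=0$, we use \cite[Theorem~1.1]{LS} instead. It states that a
CDGA whose cohomology is a simply connected Poincar\'e duality algebra
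is quasi-isomorphic to a finite-dimensional simply connected CDGA $A$ on
which the pairing $\varepsilon(aa')$ is perfect. Choose any complement
$\HH$ of $dA^{n-1}$ in the cocycles. The orthogonal space of $dA^{n-1}$
in $A^n$ consists of the cocycles, so $dA^{n-1}$ is Lagrangian in the
nondegenerate space $\HH^\perp\subset A^n$. Any Lagrangian complement
$K$ satisfies \eqref{Eq:Hodge}.

In case (b), choose cocycles $z_1,\dots,z_r\in A$ of degrees $2p_i>0$
whose classes form a basis of the even cohomology of positive degree. In
case (a), put $r=0$. Define
\[
 \At\coloneqq A\otimes\Lambda(\tau_i,\xi_i\mid1\le i\le r),\qquad
 |\xi_i|=2p_i,\qquad d\tau_i=\xi_i-z_i,\qquad d\xi_i=0.
\]
Then $\At^0=\R$, and the retraction $\At\to A$ given by
$\tau_i\mapsto0$, $\xi_i\mapsto z_i$ has acyclic kernel. Pull back
$\varepsilon$ along it. Enlarge $K$ by a complement of the cocycles in
the degree $n$ part of the kernel. Then \eqref{Eq:Hodge} holds for
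$\At$, with the same~$\HH$.

Let $F_j\subset\At$ be the ideal generated by the monomials in the
$\xi_i$ of degree at least $2j$. These ideals are subcomplexes, they
decrease from $F_0=\At$, and $F_iF_j\subset F_{i+j}$. Each quotient
$F_j/F_{j+1}$ is a finite sum of shifts of the complex
$A\otimes\Lambda(\tau_1,\dots,\tau_r)$ with $d\tau_i=-z_i$. This complex
has finite-dimensional cohomology because the $\tau_i$ are odd. By
induction on $j$,
\begin{equation}\label{Eq:Finite}
 \dim\Hh(F_j)<\infty .
\end{equation}

We next truncate the $F_j$. Since $F_j^{n+1}=0$ for large $j$, we can
choose by descending induction, for each $j\ge2$, a complement
$S_j\supset S_{j+1}$ of $F_j\cap d\At^n$ in $F_j^{n+1}$. Finally choose
a complement $S_1\supset S_2$ of $dF_1^n$ in $F_1^{n+1}$. Put
\[
 I_0\coloneqq\HH\oplus K\oplus\At^{>n},\qquad
 I_j\coloneqq S_j\oplus F_j^{>n+1}\quad(j\ge1),\qquad
 Q_j\coloneqq F_j/I_j .
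\]
The $I_j$ form a decreasing sequence of subcomplexes, and
\begin{equation}\label{Eq:Ideals}
 F_iI_j\subset I_{i+j}.
\end{equation}
For $i=0$ this holds because $\At^0=\R$. For $i\ge1$ it holds because
the product lies in $F_{i+j}$ and has degree at least $n+2$.

The complex $Q_0$ lies in degrees $0,\dots,n$, and its cohomology is
$\Hh^{<n}(M;\R)$. For $j\ge1$, the complex $Q_j$ lies in degrees
$2j,\dots,n+1$, and $\Hh^k(Q_j)=\Hh^k(F_j)$ for $k\le n$. Moreover,
\[
 \Hh^{n+1}(Q_1)=0,\qquad
 \Hh^{n+1}(Q_j)=(F_j\cap d\At^n)/dF_j^n\subset\Hh^{n+1}(F_j)
 \quad(j\ge2).
\]
By \eqref{Eq:Finite}, every $Q_j$ has finite-dimensional cohomology. In
case (a), $F_j=0$ for $j\ge1$.

\subsection*{The coefficient algebra}

Let $E$ be the free graded commutative algebra over $\C$ on the seven
generators below. Each has a weight $k$ and a bidegree $(p,q)$. Signs
are governed by $p+q-k$, so $w,e,f$ are odd and the other generators are
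even. The last two rows define odd derivations $\delta',\delta''$ of
weight zero and of bidegrees $(1,0),(0,1)$.
\[
\begin{array}{c|ccccccc}
 &u&v&w&e&f&x&y\\ \hline
 \text{weight}&1&1&1&2&2&2&2\\
 \text{bidegree}&(1,0)&(0,1)&(1,1)&(1,0)&(0,1)&(1,1)&(1,1)\\
 \delta'&0&-w&0&u^2&y&-2uw&0\\
 \delta''&w&0&0&x&v^2&0&2vw
\end{array}
\]
On each generator, $(\delta')^2$, $(\delta'')^2$ and
$\delta'\delta''+\delta''\delta'$ vanish; for $x$ and $y$ this uses
$w^2=0$. The antilinear involution given by $u\leftrightarrow v$,
$w\mapsto-w$, $e\leftrightarrow f$, $x\leftrightarrow y$ exchanges
$\delta'$ and $\delta''$. Thus the weight $k$ part $E_k$ is a
finite-dimensional real bicomplex. Put
\[
 \delta\coloneqq\delta'+\delta'',\qquad s\coloneqq u+v,\qquad
 \gamma\coloneqq2uv-x-y .
\]
The elements $s$ and $\gamma$ are real, and
\begin{equation}\label{Eq:Gamma}
 \delta s=0,\qquad\delta'\gamma=\delta''\gamma=0,\qquad
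 \delta(e+f)=s^2-\gamma .
\end{equation}
Let $R\subset E$ be the subalgebra generated by $u,v,w$. We write
$\EE=R$ in case (a) and $\EE=E$ in case~(b).

\begin{lemma}\label{Lem:Coefficients}
The bicomplexes $\EE_k$ have the following properties.
\begin{enumerate}
\item The $\delta''$-cohomology of $\EE_k$ is one-dimensional. It lies
in bidegree $(0,k)$ for $\EE=R$ and in bidegree
$(\lfloor k/2\rfloor,\lceil k/2\rceil)$ for $\EE=E$.
\item The class of $s^k$ is a basis of the $\delta$-cohomology of
$\EE_k$.
\item For $p+q=k$ and $p,q\ge\lfloor k/2\rfloor$ there is a functional
$\lambda_{p,q}$ on $\EE_k$ that is supported in bidegree $(p,q)$,
vanishes on $\im\delta'+\im\delta''$, and satisfies
$\lambda_{p,q}(s^k)=1$. These functionals can be chosen so that
$\lambda_{q,p}$ is conjugate to $\lambda_{p,q}$.
\item The space $\ker\delta'\cap\ker\delta''\subset\EE_n$ vanishes in
the bidegrees $(p,0)$, $(0,q)$ and $(1,1)$.
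\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace the generator $y$ by $\gamma$. The nonzero values of
$\delta''$ on generators are then $\delta''u=w$, $\delta''e=x$ and
$\delta''f=v^2$. Hence the $\delta''$-cohomology is $\C[v]$ for $R$ and
$\C[v,\gamma]/(v^2)$ for~$E$.

(2) By (1), the $\delta$-cohomology of $\EE_k$ has dimension at most
one. The algebra homomorphism $E\to\C$ with $u,v\mapsto\frac12$,
$x,y\mapsto-\frac14$ and $w,e,f\mapsto0$ kills the images of the
generators under $\delta$, hence all of $\im\delta$. It sends $s^k$ to
$1$, so $s^k$ is not exact.

(3) By (1) and conjugation, Lemma~\ref{Lem:Chase}(b) applies to $\EE_k$.
By (2), the $(p,q)$-component of $s^k$ therefore does not lie in
$\im\delta'+\im\delta''$, and $\lambda_{p,q}$ exists. For $p>q$ define
$\lambda_{q,p}$ by conjugation. For $p=q$ average with the conjugate
functional.

(4) By conjugation, it suffices to show that $\delta'$ is injective in
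the bidegrees $(0,q)$ and $(1,1)$. Recall that $n\ge3$ when $\EE=E$. The
monomials that can occur, and their images, are
\[
\begin{gathered}
 v^n\mapsto-nv^{n-1}w,\qquad
 v^{n-2}f\mapsto v^{n-2}y-(n-2)v^{n-3}wf,\\
 uv\mapsto-uw,\qquad ev\mapsto u^2v+ew,\qquad
 uf\mapsto uy,\qquad ef\mapsto u^2f-ey .
\end{gathered}
\]
For each $n$, the images of weight $n$ are linearly independent.
\end{proof}

For a complex $V$ of real vector spaces in non-negative degrees, define
\[
 V\seg\EE\coloneqq\bigoplus_kV^k\otimes_\R\EE_k,\qquad
 \del\coloneqq d\otimes u+1\otimes\delta',\qquad
 \db\coloneqq d\otimes v+1\otimes\delta'',
\]
with the Koszul sign rule, and with the bidegree and the conjugation of
the second factor. This is a real bicomplex because
\[
 \delta'u=0,\qquad \delta''v=0,\qquad \delta'v+\delta''u=0 .
\]
The construction is functorial in $V$. The algebra $\At\seg\EE$ is a
real CBBA, and
\[
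 \tr\coloneqq\varepsilon\otimes\lambda_{n,n}
\]
is a trace on it, supported in weight $2n$. By \eqref{Eq:Gamma}, the map
\begin{equation}\label{Eq:Unit}
 \At\longrightarrow(\At\seg\EE)_\R,\qquad
 a\longmapsto a\otimes s^{|a|},
\end{equation}
is a CDGA morphism. It pulls $\tr$ back to $\varepsilon$.

If $V$ is bounded, then
\begin{equation}\label{Eq:Inflation}
 \Hh(V\seg R)\cong\Hh(V)\otimes\C,\qquad
 \Hh_{\db}^{p,q}(V\seg R)\cong
 \begin{cases}\Hh^q(V)\otimes\C,&p=0,\\0,&p>0.\end{cases}
\end{equation}
Indeed, filter by weight. By Lemma~\ref{Lem:Coefficients}(2), the map
$a\mapsto a\otimes s^{|a|}$ is a quasi-isomorphism on the graded pieces
after complexification. By Lemma~\ref{Lem:Coefficients}(1), the columns
$p>0$ are acyclic. The column $p=0$ is $\bigoplus_kV^k\otimes\C v^k$,
which is isomorphic to $V\otimes\C$.

\subsection*{The lower half}

Let $E^{[j]}\subset E$ be spanned by the monomials with exactly $j$
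factors from $\{e,f,x,y\}$, so that $E^{[0]}=R$. Define
\[
 C\coloneqq\bigoplus_{j,k}F_j^k\otimes E^{[j]}_k,\qquad
 J\coloneqq\bigoplus_{j,k}I_j^k\otimes E^{[j]}_k,\qquad
 X\coloneqq C/J .
\]
The derivations $\delta',\delta''$ map $E^{[j]}$ to
$E^{[j]}\oplus E^{[j-1]}$, and the sequences $F_j$ and $I_j$ decrease.
Hence $C$ is a real sub-CBBA of $\At\seg\EE$, and by \eqref{Eq:Ideals},
$J$ is an ideal of $C$. The algebra $C$ contains the image of
\eqref{Eq:Unit}. We have $C^{0,0}=\C$, and $C^+$ is the part of positive
weight. In case (a), $C$ is just $A\seg R$.

\begin{lemma}\label{Lem:Lower}
The bicomplex $X$ satisfies Proposition~\ref{Prop:Completion}\textup{(i)},
and
\[
 \Hh(X)\cong\Hh^{<n}(M;\C),\qquad
 \Hh_{\db}^{0,n}(X)=\Hh_{\db}^{n,0}(X)=0 .
\]
In case \textup{(a)}, $\Hh_{\db}(X)$ consists of $\Hh^q(M;\C)$ in
bidegree $(0,q)$ for $q<n$. If $A$ is finite-dimensional, so is~$X$.
\end{lemma}

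\begin{proof}
As a vector space, $X=\bigoplus_{j,k}Q_j^k\otimes E_k^{[j]}$. Only
finitely many summands are nonzero, which gives the last assertion. A
monomial in $E_k^{[j]}$ has bidegree $(p,q)$ with $p,q\le k-j$. It also
has $p+q\le k+1$, since $w^2=0$. In $X$ we have $k\le n$ for $j=0$ and
$k\le n+1$ for $j\ge1$, so $X$ is concentrated in the box. Its total
degrees are at most $n+1$ in case (a) and at most $n+2$ in case (b). In
both cases they are less than $2n$, so $X^{n,n}=0$.

Filter $X$ increasingly by $j$. The graded pieces are the bicomplexes
\[
 \bigl(Q_j[2j]\seg R\bigr)\otimes\Lambda^jW,
\]
where $Q_j[2j]^k=Q_j^{k+2j}$ and $W$ has the basis $e,f,x,y$, with
$\delta''e=x$ and $\delta'f=y$ as the only nonzero differentials. The
total complex of $W$ is acyclic, and hence so is that of $\Lambda^jW$
for $j\ge1$. By \eqref{Eq:Inflation},
$\Hh(X)\cong\Hh(Q_0)\otimes\C=\Hh^{<n}(M;\C)$.

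The piece $j=0$ has Dolbeault cohomology $\Hh^q(M;\C)$ in bidegree
$(0,q)$ for $q<n$. For $j\ge1$, the $\delta''$-cohomology of
$\Lambda^jW$ has the basis $y^j,y^{j-1}f$. The $j$-th piece therefore
has one copy of $\Hh^k(Q_j)\otimes\C$ in each of the bidegrees $(j,k-j)$
and $(j-1,k-j)$, for $2j\le k\le n+1$. These spaces are
finite-dimensional. None of them lies in bidegree $(n,0)$. The bidegree
$(0,n)$ occurs only for $j=1$ and $k=n+1$, and $\Hh^{n+1}(Q_1)=0$.
\end{proof}

\subsection*{The middle degree}

Regard $\HH$ as a complex concentrated in degree $n$, and let
\[
 Y\coloneqq\HH\seg\EE=\HH\otimes\EE_n\subset\At\seg\EE .
\]
This is a finite-dimensional inner real bicomplex with the real
symmetric pairing $\tr(yy')$. It satisfies conditions (i) and (ii) of
Lemma~\ref{Lem:Middle} by Lemma~\ref{Lem:Coefficients}(1) and~(4).

Let $N_0\coloneqq\HH\otimes\C$, with zero differentials and the perfect
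form $\varepsilon(hh')$. If $n=2m$, place $N_0$ in bidegree $(m,m)$. If
$n=2m+1$, the form on $\HH$ is symplectic. Choose a symplectic basis
$a_l,b_l$, and place the isotropic subspaces spanned by the vectors
$a_l+ib_l$ and by the vectors $a_l-ib_l$ in bidegrees $(m+1,m)$ and
$(m,m+1)$, respectively. In both cases $N_0$ is an inner real bicomplex
with a perfect real symmetric pairing. Define a real morphism
\[
 \rho\colon Y=N_0\otimes_\C\EE_n\longrightarrow N_0,\qquad
 \rho(h\otimes\zeta)\coloneqq\lambda_{p,q}(\zeta)\,h
 \quad(h\in N_0^{p,q}).
\]
The elements $h\otimes s^n$ span the total cohomology of $Y$. They
satisfy
\[
 \rho(h\otimes s^n)=h,\qquad
 \tr\bigl((h\otimes s^n)(h'\otimes s^n)\bigr)=\varepsilon(hh'),
\]
so condition (iii) holds as well. Lemma~\ref{Lem:Middle} gives
$\iota\colon Y\to N_0\oplus\hyp(U)$.

Let $Z$ be a finite-dimensional inner real bicomplex with $\Hh(Z)=0$,
to be specified below, and put
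\[
 N\coloneqq N_0\oplus\hyp(U)\oplus\hyp(Z).
\]
The projection $\At\to\HH$ given by \eqref{Eq:Hodge} is a chain map, so
it induces a real morphism $\At\seg\EE\to Y$. Restrict it to $C$ and
compose with $\iota$ to obtain $\pi\colon C\to N$.

We check \eqref{Eq:Pi}. The map $\pi$ is supported in weight $n$, while
$C^+J$ has weights greater than $n$. Hence $\pi(C^+J)=0$. The ideal $J$
has weights at least $n$, so for $j,j'\in J$ only the components of
weight $n$ contribute to $\tr(jj')$. These components lie in
$(\HH\oplus K)\otimes R_n$, and by \eqref{Eq:Hodge} only their
projections to $Y$ contribute. Since $\iota$ preserves the pairings,
$\tr(jj')=\la\pi j,\pi j'\ra$.

\subsection*{The Serre model}

Proposition~\ref{Prop:Completion} now gives a Serre algebra $B$.
Composing the inclusion $A\subset\At$ with \eqref{Eq:Unit} and with
$C\to B$, we obtain a CDGA morphism
\[
 \Phi\colon A\longrightarrow B_\R,\qquad \tr\circ\,\Phi=\varepsilon .
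\]
It is injective on cohomology, because it preserves the pairings and the
pairing on $\Hh(A)$ is perfect. On the other hand,
\eqref{Eq:Sequence} and Lemma~\ref{Lem:Lower} give
\[
 \dim\Hh(B)\le2\dim\Hh(X)+\dim N_0
 =2\sum_{k<n}b_k(M)+b_n(M)=\dim\Hh(A).
\]
Hence $\Phi$ is a quasi-isomorphism, and $B$ is a Serre model of $M$ for
every choice of $Z$. If $b_1(M)=0$, then $A$, $X$ and $B$ are
finite-dimensional.

In case (a), take $Z=0$. The Dolbeault cohomologies of $X$, $N$ and
$X^\vee$ lie in different columns, so $\Hh_{\db}(B)$ is their direct
sum. Explicitly,
\begin{equation}\label{Eq:HodgeNumbers}
 h^{0,q}=h^{n,n-q}=b_q(M)\qquad(q<n),
\end{equation}
and the remaining classes are those of $N_0$. Thus
$\dim\Hh_{\db}(B)=\dim\Hh(B)$, and the Fr\"olicher spectral sequence
degenerates at the first page. This proves Theorem~\ref{Thm:Main}(a).

In case (b), consider $\xi_i\otimes\gamma^{p_i}\in C$. This element is
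real, closed, and of bidegree $(p_i,p_i)$. By \eqref{Eq:Gamma},
\[
 \xi_i\otimes s^{2p_i}-\xi_i\otimes\gamma^{p_i}
 =d\Bigl(\xi_i\otimes(e+f)\sum_{a+b=p_i-1}s^{2a}\gamma^b\Bigr).
\]
The primitive belongs to $C$, because $\xi_i\in F_{p_i}$ and each
monomial has at most $p_i$ factors from $\{e,f,x,y\}$. Since $\xi_i$ is
cohomologous to $z_i$ in $\At$, the image of $\xi_i\otimes\gamma^{p_i}$
in $B$ represents the class of $z_i$. Hence every class of degree $2p$
has a closed real representative of bidegree $(p,p)$.

It remains to choose $Z$. For every $Z$, the numbers $\chi_p(B)$ satisfy
\eqref{Eq:Numbers}, by Serre duality and the Fr\"olicher spectral
sequence. A solution of \eqref{Eq:Numbers} is determined by its terms
with $p<\lfloor n/2\rfloor$, so we only need to adjust these. For such
$p$ and for $q\in\{1,2\}$, let $Z_{p,q}$ be the sum of the bicomplex
\[
 \C\xrightarrow{\ \del=1\ }\C
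 \qquad\text{in bidegrees }(p,q),\ (p+1,q)
\]
and its conjugate. It is real, inner and acyclic for $d$. By
\eqref{Eq:Sequence}, adding $Z_{p,q}$ to $Z$ changes the numbers
$\chi_i(B)$ by those of $\hyp(Z_{p,q})$. The Dolbeault cohomology of
$\hyp(Z_{p,q})$ has one class in each of the bidegrees
\[
 (p,q),\qquad(p+1,q),\qquad(n-p-1,n-q),\qquad(n-p,n-q).
\]
Since $n-p-1>p$, the number $\chi_p(B)$ changes by $(-1)^q$, and the
numbers $\chi_i(B)$ with $i<p$ do not change. We can therefore achieve
$\chi_p(B)=t_p$ successively for $p=0,\dots,\lfloor n/2\rfloor-1$.

Finally, $n\ge3$ implies that these classes and those of $N_0$ lie in
the rows $1,\dots,n-1$. Together with Lemma~\ref{Lem:Lower} and
\eqref{Eq:Sequence}, this gives $h^{n,0}=h^{0,n}=0$ and completes the
proof of Theorem~\ref{Thm:Main}.\qed

\begin{remark}[Holomorphic forms of top degree]
On a compact complex $n$-manifold, Stokes' theorem and positivity show
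that a nonzero holomorphic $n$-form is not exact and that every
holomorphic $(n-1)$-form is closed. The models of
Theorem~\ref{Thm:Main} have both properties, because $h^{n,0}=0$.
\end{remark}

\section{Counterexamples}\label{Sec:Examples}

\begin{example}[Degeneration and the Riemann--Roch formulas]
\label{Ex:RR}
Let $M$ be the oriented manifold $\C P^3$, and let $h$ be the hyperplane
class. On a closed oriented $6$-manifold, every integral lift of $w_2$
is the first Chern class of an almost complex structure \cite{Wall}.
Choose one with $c_1=8h$. From $c_1^2-2c_2=p_1=4h^2$ we get $c_2=30h^2$,
so
\[
 \int_M\operatorname{td}(T)=\frac1{24}\int_Mc_1c_2=10 .
\]
If the Fr\"olicher spectral sequence of a Serre model $B$ degenerates at
the first page, then $|\chi_0(B)|\le\sum h^{p,q}=4$. Hence degeneration
cannot be added to Corollary~\ref{Cor:AlmostComplex}.
\end{example}

\begin{example}[Degeneration and representatives of type $(p,p)$]
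\label{Ex:Massey}
Let $\alpha,\beta$ be the standard generators of
$\Hh^2(S^2\times S^2)$, and let $\Sigma$ be the unit sphere bundle in
the sum of the corresponding complex line bundles. This well-known
non-formal $7$-manifold has the model
\[
 \R[\alpha,\beta]/(\alpha^2,\beta^2)\otimes\Lambda(\theta),\qquad
 d\theta=\alpha\beta .
\]
Its cohomology lies in degrees $0,2,5,7$. The Massey product
$\la\alpha,\alpha,\beta\ra$ is $\pm[\alpha\theta]$, and its product with
$\beta$ spans $\Hh^7(\Sigma)$.

Let $M=\Sigma\times\Sigma$, so that $n=7$. Suppose that $M$ has a Serre
model $B$ whose Fr\"olicher spectral sequence degenerates at the first
page and in which all classes of degree two have representatives of
bidegree $(1,1)$. Degeneration means that $d$ is strict for the
filtration $\mathcal F^p=\bigoplus_{i\ge p}B^{i,\bullet}$. Represent the
classes $\alpha,\beta$ of one factor by cocycles in $\mathcal F^1$,
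denoted by the same letters. By strictness, $\alpha^2=da$ and
$\alpha\beta=db$ with $a,b\in\mathcal F^2$. Since $\Hh^3(M)=0$, the
Massey product has no indeterminacy. Thus the cocycle
\[
 (a\beta-\alpha b)\beta\in\mathcal F^4
\]
represents a generator of the top cohomology of that factor. The product
of these cocycles for the two factors represents a nonzero class in
$\Hh^{14}(M)$. But it lies in $\mathcal F^8=0$, a contradiction.
\end{example}

\begin{example}[A Serre model that is not geometric]\label{Ex:Torus}
By \eqref{Eq:HodgeNumbers}, the model of the torus $T^4$ constructed for
Theorem~\ref{Thm:Main}(a) has $h^{0,1}=b_1=4$. A compact complex surface
satisfies $b_1=2h^{0,1}$ or $b_1=2h^{0,1}-1$
\cite[Chapter~IV, Section~2]{BHPV}. This model therefore does not have
the Dolbeault cohomology of any compact complex surface. In particular,
the relation between $b_1$ and $h^{0,1}$ for surfaces is not a formal
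consequence of the product, the conjugation, Serre duality and
degeneration.
\end{example}

\end{document}
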